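\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Selective switching of an array of ferroelectric thin films by a single electromagnetic pulse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$ identical ferroelectric films illuminated from one side. They obey the Maxwell and Landau--Khalatnikov equations, with all retardation and multiple reflections retained. For any spacings, coupling and damping, we prove that one pulse of zero area can turn any pattern of polarizations into any other. If an arbitrarily small residual oscillation is allowed, the pulse can be arbitrarily short. The films can be left exactly at rest if and only if the pulse may last longer than the round trip of light across the array. With intrinsic damping, one pulse writes a given pattern whatever the initial one.
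\end{abstract}

\section{Introduction}

Reversing an order parameter with a short light pulse is a possible route to fast memories. For ferroelectrics, switching by shaped terahertz fields was predicted in \cite{Qi}, and a transient reversal was observed in \cite{Mank}. Recent simulations of inertial switching show alternating windows of switching and non-switching \cite{Li}. To store several bits in depth, one must also be able to select a layer. In magnetic multilayers this is done by making the layers optically inequivalent, with a surface plasmon \cite{Ign} or a chirped photonic crystal \cite{Bor}. In mechanics, patterns have been written from the boundary of short chains of bistable elements, in simulations and experiments \cite{Jules,Wat}.

On the mathematical side, a thin film is an oscillator attached to a string. For nonlinear oscillators, relaxation to stationary states and scattering are reviewed in \cite{Kom}. Boundary control of a linear string carrying point masses was established in \cite{HZ,AE}, and the round trip time is the natural control time in that theory. Retardation between linear current sheets was studied in \cite{Pol}.

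Caputo, Kazantseva and Maimistov \cite{CKM} reduced the Maxwell--Duffing equations for one ferroelectric film to a forced oscillator with radiative damping. They found numerically that strong pulses switch it in irregular windows, and they estimated the switching time. They also wrote the equations for an array of films, but set them aside because of the delays. The sequels \cite{CMM,Brio} concern a single layer, and \cite{CMM} mentions multilayers as a further problem. Here we solve the switching problem for the array. The films are identical and all see the same incident wave, so only their own radiation distinguishes them. We prove that this suffices to reach all $2^N$ patterns, and we find the exact bound on the duration of a pulse that does so without ringing. To our knowledge neither result was known for any $N\ge2$.

Several tools are borrowed. The retarded time turns the array into a cascaded system \cite{Gar}. We remove a large common displacement as in \cite{Hen} and use its averaged effect as in Kapitza's pendulum \cite{Kap}. Exploiting an odd nonlinearity by large controls, and passing from approximate to exact steering by a topological argument, are methods of geometric control \cite{JK,AS}.

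Section 2 gives the equations of the array. In section 3 we show that the films can be moved independently before the first echo arrives. Section 4 deals with the echoes and contains the switching results (A), (B) and (C). Section 5 discusses their scope.

\section{Phenomenology of an array of films}

\subsection{The model}

The films are located at $0=x_1<\dots<x_N=L$. In the normalized variables of \cite{CKM}, the field $e$ and the polarizations $q_j$ satisfy
\be\label{model}
e_{tt}-e_{xx}=-\gamma\sum_{j}\ddot q_j\,\delta_{x_j},\qquad
\ddot q_j+\nu\dot q_j+V'(q_j)=\gamma e(x_j,t).
\ee
Here $\delta_{x_j}$ is the Dirac mass at $x_j$, $\gamma>0$ is the coupling and $\nu\ge0$ is the intrinsic damping. The Landau potential $V$ is any even polynomial with
\[
V'(q)=q^n+\mbox{lower odd powers},\qquad n\ge3\ \mbox{odd}.
\]
The model of \cite{CKM} is $V=(q^2-1)^2/4$, $\nu=0$. The sixth order potential of a first order transition is included after rescaling $q$ and $e$.

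A \emph{pattern} is a vector $s\in\mathbb R^N$ with $V'(s_j)=0$ for all $j$. It is \emph{stable} if every $s_j$ is a local minimum of $V$. A \emph{pulse of duration $T$} is an incident wave $f(t-x)$ with $f$ smooth and zero outside $[0,T]$. Its area is $\int f$ and its energy is $\int f^2$. Unless stated otherwise, the array is at rest in a pattern $s$ before the pulse arrives.

\subsection{Scattering by the array}

As for one film \cite{RY,CKM}, the wave equation gives
\be\label{field}
e(x,t)=f(t-x)-\frac\gamma2\sum_k\dot q_k(t-|x-x_k|).
\ee
We set $u_j(\tau)=q_j(\tau+x_j)$ and
\[
\kappa=\gamma^2/2,\qquad d_{jk}=2\max(x_k-x_j,0),\qquad D_j=d_{jN},\qquad D=D_1=2L .
\]
Thus $D$ is the round trip time. The shortest echo time is $d=\min_j d_{j,j+1}$, with $d=\infty$ if $N=1$. Inserting (\ref{field}) in (\ref{model}) we get
\be\label{inc}
\ddot u_j+\nu\dot u_j+V'(u_j)=\gamma f(\tau)-\kappa\sum_{k}\dot u_k(\tau-d_{jk}).
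\ee
Behind the array the field is $h(t-x)$, where
\be\label{fh}
\gamma h=\gamma f-\kappa\sum_k\dot u_k .
\ee
In terms of this transmitted wave, (\ref{inc}) reads
\be\label{tra}
\ddot u_j+\nu\dot u_j+V'(u_j)=\gamma h(\tau)+\kappa\sum_{k>j}\left[\dot u_k(\tau)-\dot u_k(\tau-d_{jk})\right].
\ee
This system is triangular: film $j$ is driven only by the films behind it. We may prescribe $h$, solve (\ref{tra}) and recover $f$ from (\ref{fh}).

On successive intervals of length $d$, both (\ref{inc}) and (\ref{tra}) are ordinary differential equations with known forcing, and $\sum_j(\dot u_j^2/2+V(u_j))$ grows at most exponentially on each bounded interval. The solutions are therefore unique, smooth and global.

Let $e_+$ and $e_-$ be the right and left moving parts of (\ref{field}). The energy stored in the array is
\be\label{ener}
\mathcal H(t)=\sum_j\left(\frac{\dot q_j^2}{2}+V(q_j)\right)+\int_0^L(e_+^2+e_-^2)\,dx .
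\ee
Film $j$ subtracts $\gamma\dot q_j/2$ from both waves crossing it, so it takes from them the power $\gamma\dot q_je(x_j,t)$. Hence
\be\label{bal}
\dot{\mathcal H}=f(t)^2-h(t-L)^2-e_-(0^-,t)^2-\nu\sum_j\dot q_j^2 .
\ee

\section{The array before the first echo}

On an interval $[0,\delta]$ with $\delta<d$, both (\ref{inc}) and (\ref{tra}) have the form
\be\label{ode}
\ddot u+M\dot u+V'(u)=g(\tau)\one+R(\tau).
\ee
Here $\one=(1,\dots,1)^T$ and $V'$ acts on each component. The smooth term $R$ is determined by the past and vanishes for an array initially at rest. Let $S$ be the matrix with ones everywhere above the diagonal and zeros elsewhere. For (\ref{inc}) we have $g=\gamma f$ and $M=(\nu+\kappa)I+\kappa S^T$. For (\ref{tra}) we have $g=\gamma h$ and $M=\nu I-\kappa S$.

The last $r$ entries of $S^r\one$ vanish and the preceding one equals 1. The same holds for $S^T$ in reverse order. So in both cases
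\be\label{kal}
\one,\ M\one,\ \dots,\ M^{N-1}\one\quad\mbox{are linearly independent}.
\ee
We will deduce the following steering property.

\medskip\noindent
(P) \emph{Fix initial data for (\ref{ode}), numbers $\delta,\eta>0$ and a compact set $K\subset\mathbb R^{2N+1}$. For each $Z=(Z^u,Z^v,Z^a)\in K$ there is $g_Z\in C_c^\infty(0,\delta)$, continuous in $Z$ for the uniform norm, such that}
\be\label{P}
\left|\Big(u(\delta),\dot u(\delta),\int g_Z\Big)-Z\right|\le\eta,\qquad
\max_{0\le\tau\le\delta}\left|\int_0^\tau u\right|\le\eta .
\ee
\emph{For any single target $Z$, the first error can be made exactly zero.}
\medskip

The last sentence follows from the rest by Brouwer's theorem, in a form that we will use again. Suppose $G$ is continuous on the closed unit ball around $Z_*$ and $|G(Z)-Z|\le1$ there. Then $Z\mapsto Z_*+Z-G(Z)$ maps the ball into itself, and at a fixed point $G(Z)=Z_*$.

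\subsection{Averaging}

We need a standard fact (compare \cite{KJ}). Let $y$ solve $\dot y=\sum_i a_i(\tau)F_i(y)$ on $[0,\delta]$, with finitely many polynomial vector fields $F_i$. Let $y_m$ solve the same equation with coefficients $a_i^m$. Assume that $y_m(0)\to y(0)$, that the $a_i^m$ are bounded in $L^1$, and that $\int_0^\tau(a_i^m-a_i)\to0$ uniformly in $\tau$. Then $y_m\to y$ uniformly. Indeed
\[
y_m-y=(y_m-y)(0)+\sum_i\int_0^\tau(a_i^m-a_i)F_i(y)+\sum_i\int_0^\tau a_i^m\,[F_i(y_m)-F_i(y)] .
\]
The first sum tends to zero after an integration by parts. Gronwall's inequality, applied as long as $|y_m-y|\le1$, gives the claim. The convergence is uniform in any parameters for which the assumptions and the bound on $y$ are uniform.

\subsection{Stiff films}

We first add an artificial restoring force and consider, with the same initial data as in (\ref{ode}),
\be\label{stiff}
\ddot w+M\dot w+\Omega^2w+V'(w)=b(\tau)\one+R(\tau),\qquad\Omega\ge1 .
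\ee
We introduce complex amplitudes $z\in\mathbb C^N$ and $c\in\mathbb C$ by
\[
z=e^{-i\Omega\tau}(w-i\dot w/\Omega),\qquad b=-2\Omega\,\mathrm{Im}\,(c\,e^{i\Omega\tau}).
\]
Then $w=\mathrm{Re}\,(ze^{i\Omega\tau})$, and (\ref{stiff}) is equivalent to
\be\label{zeq}
\dot z=-\tfrac12Mz+c\one+e^{-2i\Omega\tau}\left(\tfrac12M\bar z-\bar c\one\right)+\frac i\Omega e^{-i\Omega\tau}\left(V'(w)-R\right).
\ee
As $\Omega\to\infty$ the averaged equation is $\dot z=-Mz/2+c\one$, with $z(0)=u(0)$.

We steer this linear equation by Kalman's formula. Let $v(\tau)=e^{-M(\delta-\tau)/2}\one$. The matrix $\Gamma=\int_0^\delta vv^Td\tau$ is invertible, because a vector orthogonal to every $v(\tau)$ is orthogonal to all the vectors (\ref{kal}). For $\zeta\in\mathbb C^N$, the choice
\[
c_\zeta(\tau)=v(\tau)^T\Gamma^{-1}\big(\zeta-e^{-M\delta/2}u(0)\big)
\]
gives $z(\delta)=\zeta$ in the averaged equation.

Let $\Phi_\Omega(\zeta)$ be the value $z(\delta)$ for the full equation (\ref{zeq}) with $c=c_\zeta$. We apply section 3.1 to (\ref{zeq}) together with its variational equations in $\mathrm{Re}\,\zeta$ and $\mathrm{Im}\,\zeta$. This shows that $\Phi_\Omega$ tends to the identity in $C^1$ on the ball $|\zeta|\le1+\max_K|Z|$. For large $\Omega$ and all $Z\in K$, the map
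\[
\zeta\mapsto e^{-i\Omega\delta}(Z^u-iZ^v/\Omega)+\zeta-\Phi_\Omega(\zeta)
\]
is therefore a contraction of this ball. Its fixed point is continuous in $Z$. It defines a smooth force $b_Z$ for which, exactly,
\[
w(\delta)=Z^u,\qquad \dot w(\delta)=Z^v .
\]
Both $z$ and $\dot z$ are bounded uniformly in $\Omega$ and $Z$, so an integration by parts gives $\int_0^\tau w=O(1/\Omega)$. We now fix $\Omega$ so large that this integral is at most $\eta/2$.

\subsection{Stiffening by a train of spikes}

The term $\Omega^2w$ can be produced by the anharmonicity. Choose $\psi,\chi\in C_c^\infty(0,1)$ with
\be\label{prof}
\psi(1-y)=-\psi(y),\qquad n\int\psi^{n-1}=1,\qquad\int\chi^n=1 .
\ee
This is possible since $n-1$ is even. Let $\sigma_Z$ be the real $n$-th root of $Z^a-\int_0^\delta b_Z$. It is continuous in $Z$. For a large integer $m$, put $\ell=\delta/m^2$ and
\[
\lambda(\tau)=\sigma_Z\,\ell^{-1/n}\chi\Big(\frac\tau\ell\Big)+(m\Omega^2)^{1/(n-1)}\sum_{i=1}^{m-1}\psi\Big(\frac{\tau-i\delta/m}{\ell}\Big).
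\]
The spikes have disjoint supports. Each $\psi$ spike contributes $\Omega^2\delta/m$ to $n\int\lambda^{n-1}$, and nothing to $\int V'(\lambda)$ because $V'$ is odd. The $\chi$ spike contributes $\sigma_Z^n$ to $\int\lambda^n$, and $O(\ell^{1/n})$ to $\int|\lambda|^r$ for $1\le r<n$. Thus as $m\to\infty$, uniformly in $\tau$ and $Z$,
\be\label{mom}
\int|\lambda|^r\to0\ \ (1\le r\le n-2),\qquad
n\int_0^\tau\lambda^{n-1}\to\Omega^2\tau,\qquad
\int V'(\lambda)\to\sigma_Z^n .
\ee
Take cutoffs $\beta_m\in C_c^\infty(0,\delta)$ tending to 1 in $L^1$, and define
\be\label{gZ}
g_Z=\ddot\lambda+V'(\lambda)+\beta_mb_Z .
\ee
By (\ref{mom}), $\int g_Z\to Z^a$. In the variables $y=u-\lambda\one$ and $p=\dot y+\lambda M\one$, equation (\ref{ode}) becomes
\begin{align*}
\dot y&=p-\lambda M\one,\\
\dot p&=-Mp-V'(y)-n\lambda^{n-1}y+\lambda M^2\one-\sum_{r=1}^{n-2}\lambda^rQ_r(y)+\beta_mb_Z\one+R .
\end{align*}
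The fixed polynomials $Q_r$ come from expanding $V'(y+\lambda)-V'(\lambda)$. Since $\lambda^{n-1}\ge0$, all coefficients are bounded in $L^1$. Section 3.1 and (\ref{mom}) show that $(y,p)\to(w,\dot w)$, uniformly in $\tau$ and $Z$.

Near both ends of the interval $\lambda=0$, so $(y,p)=(u,\dot u)$ there. Also $\int|u-y|\to0$. Hence (\ref{P}) holds for large $m$, which proves (P).

\subsection{Prescribed histories}

By repeating (P) we can prescribe the whole motion, in an integrated sense.

\medskip\noindent
(P$'$) \emph{Let $R=0$, let $\hat u:[0,\delta]\to\mathbb R^N$ be smooth and let $\eta>0$. Any initial state of (\ref{ode}) can be taken exactly to any final state by some $g\in C_c^\infty(0,\delta)$ with $\int g=0$, in such a way that $|\int_0^\tau(u-\hat u)|\le\eta$ on $[0,\delta]$.}
\medskip

To see this, divide $[0,\delta]$ into $m$ equal cells with left ends $\tau_i$. In every cell but the last, use (P) during a time $\delta/m^2$ to reach exactly the state $(\hat u(\tau_i),0)$, with zero area and with all partial integrals of $u$ at most $1/m^2$. Take $g=0$ in the rest of the cell. There $u-\hat u=O(1/m)$, uniformly in $i$. In the last cell, use (P) in the same way to reach the final state. The last cell contributes $O(1/m)$ to $\int_0^\tau(u-\hat u)$, and each of the others $O(1/m^2)$. It remains to take $m$ large.

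\section{Effect of retardation: switching}

Property (P) puts every film in its new well, but this is not yet switching. When film $k$ jumps by
\[
\Delta_k=s'_k-s_k ,
\]
it radiates backwards. By (\ref{inc}), each film $j<k$ receives the impulse $-\kappa\Delta_k$ a time $d_{jk}$ later. This impulse does not decrease when the jump is made faster, and for strong coupling it can throw film $j$ out of its well. We give two ways of dealing with these echoes.

\subsection{Arbitrarily short pulse}

(A) \emph{Let $s$ be a pattern, $s'$ a stable pattern and $T,\varepsilon>0$. There is a pulse of duration $T$ and zero area for which the array, initially at rest in $s$, satisfies}
\be\label{A}
|u_j(\tau)-s'_j|+|\dot u_j(\tau)|\le\varepsilon\qquad\mbox{\emph{for all} } j \mbox{ \emph{and all} }\tau\ge T+D .
\ee
\emph{If $\nu>0$, the pulse can be chosen so that also $u(\tau)\to s'$.}
\medskip

The pulse will be over before the first echo arrives. We therefore make each film emit, together with its step, a spike whose rectified force cancels the impulse of that step.

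Let $\delta<\min(T,d,1)$. With $\chi$ as in (\ref{prof}), set
\be\label{dress}
U_k(\tau)=c_k\,\delta^{-1/n}\chi(\tau/\delta),\qquad(\kappa c_k)^n=\kappa\Delta_k .
\ee
We apply (P$'$) to (\ref{inc}) with $\hat u=s+\dot U$, final state $(s',0)$ and $\eta=\delta$. This defines the pulse $f$. On $[0,\delta)$ we have $u_k=s_k+\dot U_k+\rho_k$ with $|\int_0^\tau\rho_k|\le\delta$, and we extend $\rho_k$ by zero. Let $\Theta$ be the step function with $\Theta(0)=1$. Define $E_j$ and $\xi_j$ by
\begin{gather*}
E_j(\tau)=-\kappa\sum_{k>j}U_k(\tau-d_{jk}),\\
u_j=s_j+\Delta_j\Theta(\tau-\delta)+\dot U_j+\rho_j+E_j+\xi_j .
\end{gather*}
Then $\xi=0$ for $\tau\le\delta$, and $u_j=s'_j+E_j+\xi_j$ for $\tau\ge\delta$.

We integrate (\ref{inc}) from $\delta$ to $\tau$, where $f=0$. The term $\dot E_j$ cancels the delayed terms $\dot U_k$, and we obtain
\be\label{xi}
\dot\xi_j+\nu\xi_j+\kappa\sum_k\xi_k(\tau-d_{jk})+\int_\delta^\tau\left[V'(s'_j+E_j+\xi_j)-E_j^n\right]=-J_j ,
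\ee
where
\begin{align*}
J_j={}&\nu E_j+\kappa\sum_kE_k(\tau-d_{jk})+\kappa\sum_{k>j}\rho_k(\tau-d_{jk})\\
&+\Big[\kappa\sum_{k>j}\Delta_k\Theta(\tau-\delta-d_{jk})+\int_\delta^\tau E_j^n\Big].
\end{align*}
Below, all constants are independent of $\delta$. For fixed $j$ the windows $[d_{jk},d_{jk}+\delta]$, $k>j$, are disjoint. By (\ref{dress}), the integral of $E_j^n$ over the $k$-th window is $-\kappa\Delta_k$. So the square bracket in $J_j$ is bounded and vanishes outside the windows. Moreover $\int|E_j|^r=O(\delta^{1/n})$ for $1\le r\le n-1$. It follows that
\[
\int_\delta^\tau J_j=O(\delta^{1/n}),\qquad\mbox{and}\qquad J_j=E_j=0\ \mbox{ for }\tau\ge\delta+D .
\]
Since $V'(s'_j)=0$, the integrand in (\ref{xi}) is at most $C|\xi_j|+C\sum_{r=1}^{n-1}|E_j|^r$ in modulus as long as $|\xi|\le1$. Integrating once more, we see that $X(\tau)=\max_{[\delta,\tau]}|\xi|$ obeys
\[
X(\tau)\le C\delta^{1/n}+C\int_\delta^\tau X,\qquad\tau\le T+2D ,
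\]
as long as $X\le1$. For small $\delta$, Gronwall's inequality gives $X=O(\delta^{1/n})$ on this whole interval. Using (\ref{xi}) again to bound $\dot\xi$, we conclude that
\be\label{small}
|u-s'|+|\dot u|=O(\delta^{1/n})\qquad\mbox{on }[T+D,\,T+2D].
\ee

For later times we use the energy. We may assume $\varepsilon$ so small that $s'_j$ is the only zero of $V'$ within distance $\varepsilon$ of $s'_j$. By (\ref{field}), the value of $\mathcal H$ at $t=T+2D$ involves $u$ only on the interval in (\ref{small}). Hence $\mathcal H-\sum_jV(s'_j)$ at that time tends to zero with $\delta$, and by (\ref{bal}) it cannot increase afterwards. While all $|q_j-s'_j|\le\varepsilon/2$, this difference is a sum of nonnegative terms. For small $\delta$ it is too small for any $|q_j-s'_j|$ or $|\dot q_j|$ to reach $\varepsilon/2$. This proves (\ref{A}).

If $\nu>0$, then (\ref{bal}) gives $\int^\infty|\dot u|^2<\infty$. The second and third derivatives of $u$ are bounded by (\ref{inc}). Therefore $\dot u\to0$ and $\ddot u\to0$. It follows that $V'(u_j)\to0$, and so $u\to s'$.

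\subsection{Switching without ringing}

We say that a pulse switches $s$ to $s'$ \emph{without ringing} if $u(\tau)=s'$ for all large $\tau$.

\medskip\noindent
(B) \emph{Let $s\ne s'$ be any two patterns. A pulse of duration $T$ that switches $s$ to $s'$ without ringing exists if and only if}
\be\label{B}
T>D=2L .
\ee
\emph{It can then be chosen with zero area and such that $u(\tau)=s'$ for all $\tau\ge T$.}
\medskip

We construct the pulse here and prove necessity in section 4.3. Fix $\delta<\min(d,T-D)$. We prescribe a transmitted wave $h\in C_c^\infty(0,\delta)$ and use (\ref{tra}). For $\tau\ge\delta$ that system is equivalent to
\be\label{first}
\dot u_j=p_j-\nu u_j+B_j,\qquad\dot p_j=-V'(u_j),\qquad
B_j=\kappa\sum_{k>j}\left[u_k(\tau)-u_k(\tau-d_{jk})\right],
\ee
where the first equation defines $p_j$.

Although the state of the array includes the field between the films, it is enough to satisfy the $2N$ conditions
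\be\label{land}
(u_j,p_j)(\delta+D_j)=(s'_j,\nu s'_j),\qquad j=1,\dots,N .
\ee
Indeed, suppose $u_k=s'_k$ for $\tau\ge\delta+D_k$ and all $k>j$. Since $D_j=d_{jk}+D_k$, we have $B_j=0$ for $\tau\ge\delta+D_j$. Then (\ref{land}) puts film $j$ at an equilibrium of (\ref{first}), where it stays. So the films come to rest one after the other, from the last to the first.

To solve (\ref{land}), consider a comparison problem. It is (\ref{first}) for $\tau\ge\delta$, with data $Y=(u(\delta),\dot u(\delta))$ and with the history replaced by
\[
u_k=s_k\ \ (\tau<0),\qquad u_k=0\ \ (0\le\tau<\delta).
\]
Let $\Psi(Y)\in\mathbb R^{2N}$ be the list of left hand sides of (\ref{land}) for this problem. We claim that $\Psi$ is a homeomorphism of $\mathbb R^{2N}$.

First, $Y\mapsto(u(\delta),p(\delta))$ is an affine bijection. Next, once the films $k>j$ are known, $(u_j,p_j)$ solves a planar equation with a known, locally bounded forcing $B_j$. Its solutions exist in both time directions, because $H=1+p_j^2/2+V(u_j)-\min V$ satisfies
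\[
|\dot H|=|V'(u_j)(B_j-\nu u_j)|\le C(1+|B_j|)H .
\]
The values of $(u_j,p_j)$ at $\delta$ and at $\delta+D_j$ thus determine each other. They do so continuously, also with respect to the data of the films $k>j$. Taking $j=N,N-1,\dots,1$ in turn proves the claim.

Let $Y_*$ be the point that $\Psi$ maps to the right hand sides of (\ref{land}), and let $Z_*=(Y_*,-\kappa\sum_k\Delta_k)$. We apply (P) to (\ref{tra}), with $K$ the closed unit ball around $Z_*$ and $\gamma h=g_Z$. Let $\tilde\Psi(Z)$ be the list of left hand sides of (\ref{land}) for the true solution. It is continuous in $Z$.

Compare the true solution with the comparison solution for $Y=(Z^u,Z^v)$. Their data at $\tau=\delta$ differ by $O(\eta)$. The true motion on $[0,\delta]$ is large. However, it enters the integrated form of (\ref{first}) only through the partial integrals $\int_0^\tau u_k$, which are at most $\eta$ by (\ref{P}). The comparison solutions are bounded on $[\delta,\delta+D]$, uniformly on $K$ and independently of $\eta$. Gronwall's inequality therefore gives
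\[
\tilde\Psi(Z)=\Psi(Z^u,Z^v)+O(\eta)\qquad\mbox{uniformly on }K .
\]
For small $\eta$, the continuous map $G(Z)=(\Psi^{-1}(\tilde\Psi(Z)),\int g_Z)$ then satisfies $|G(Z)-Z|\le1$. By Brouwer's theorem $G(Z)=Z_*$ for some $Z$, and for this $Z$ the conditions (\ref{land}) hold.

The function $f$ given by (\ref{fh}) is smooth and vanishes outside $[0,\delta+D]\subset[0,T]$. Its area is zero, since $\gamma\int f=\int g_Z+\kappa\sum_k\Delta_k=0$. This is the required pulse.

The same construction stops an array that is in a known smooth free motion when the pulse arrives. We first multiply the freely transmitted wave by a cutoff, so that $h$ falls to zero in a short time, and then restart the clock. The earlier motion gives the term $R$ in (\ref{ode}), replaces the constants $s_k$ in the history and shifts the area to be prescribed. The rest of the proof is unchanged.

Here the anharmonicity is essential. Take two harmonic films, with $V'=\omega^2q$, $\nu=0$ and $\omega D=2\pi$, and let $y=u_1-u_2$. By (\ref{tra}), no pulse can change the quantity
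\[
e^{-i\omega\tau}(\dot y+i\omega y)-\kappa\int_{\tau-D}^\tau e^{-i\omega\tau'}\dot u_2(\tau')\,d\tau' .
\]
It vanishes at rest and equals $i\omega(2+\kappa D/2)$ for the nonradiating motion $u_1=-u_2=\cos\omega\tau$. That motion can therefore never be stopped.

\subsection{Minimal duration and energy}

Let $f\not\equiv0$ be a pulse of duration $T$ after which $u$ is eventually constant. If $u_N$ were constant for all $\tau$, then (\ref{tra}) would give $h=0$. By uniqueness $u_{N-1},\dots,u_1$ would be constant in turn, and $f$ would vanish. So the support of $\dot u_N$ has a right end $\theta>0$, and $h=0$ for $\tau\ge\theta$. Define
\[
\Lambda_j(\tau)=\sum_{k\ge j}\dot u_k(\tau-d_{jk})=\dot u_j(\tau)+\Lambda_{j+1}(\tau-d_{j,j+1}),
\]
where the last term is absent for $j=N$. We claim that the supports of $\dot u_j$ and $\Lambda_j$ both end exactly at $\theta_j=\theta+D_j$.

This is true for $j=N$. Assume it for all indices larger than $j$. For $\tau\ge\theta_{j+1}$, equation (\ref{tra}) becomes
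\be\label{tail}
\ddot u_j+\nu\dot u_j+V'(u_j)=-\kappa\Lambda_{j+1}(\tau-d_{j,j+1})=\kappa\dot u_j-\kappa\Lambda_j .
\ee
The support of the middle expression ends at $\theta_j$. A solution of a smooth autonomous equation cannot arrive at an equilibrium in finite time. Hence $\dot u_j=0$ on $[\theta_j,\infty)$, and then $\Lambda_j=0$ there too.

Now let $\theta_{j+1}\le\tau_0<\theta_j$. If $\dot u_j$ vanished on $[\tau_0,\infty)$, so would the middle expression, which is impossible. If $\Lambda_j$ vanished there, the last form of (\ref{tail}) would be autonomous. Then $\dot u_j$ would vanish there, which we have just excluded. The claim follows.

For $N\ge2$, (\ref{fh}) gives $\gamma f=\kappa\dot u_1$ when $\tau\ge\theta_2$. So the support of $f$ ends at $\theta+D$. For $N=1$ the same follows from the fact that (\ref{inc}) is autonomous after the pulse. Thus
\[
T\ge\theta+D>D ,
\]
which completes the proof of (B).

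In particular the last film has at most the time $T-D$ in which to move, and this has a cost. Take $V=(q^2-1)^2/4$ and stable patterns with $s'_N=-s_N$. The energy $H=\dot u_N^2/2+V(u_N)$ starts from zero, and (\ref{tra}) gives $\dot H\le\gamma|h|\sqrt{2H}$. Hence $|\dot u_N|\le\gamma\int_0^\tau|h|$, and
\[
2\le\gamma\int_0^\theta(\theta-\tau)|h|\,d\tau\le\gamma\left(\frac{\theta^3}3\int h^2\right)^{1/2}.
\]
The initial and final values of $\mathcal H$ are equal, so $\int f^2\ge\int h^2$ by (\ref{bal}). Every pulse that performs such a switch without ringing therefore satisfies
\be\label{cost}
\int f^2\ge\frac{12}{\gamma^2(T-2L)^3}.
\ee

\subsection{Long pulse: overwriting}

The pulses in (A) and (B) depend on the initial pattern. With damping, a preliminary plateau removes this dependence.

\medskip\noindent
(C) \emph{Let $\nu>0$ and let $s'$ be a stable pattern. There is one pulse for which $u(\tau)\to s'$ from every initial pattern.}
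\medskip

Choose $e_s$ so large that $V'(q)=\gamma e_s$ has a single real root $q_s$. Let $f$ rise smoothly to $e_s$ and stay there. Subtracting $e_s$ from the field and $\gamma e_sq$ from $V$ preserves the form of (\ref{model}), and hence (\ref{bal}). The motion is therefore bounded. The last paragraph of section 4.1 then gives $u\to q_s\one$ and $\dot u\to0$, from each of the finitely many initial patterns.

The proof of (A) used $s$ only as the constant value of $u$ for $\tau\le0$. It thus applies to $s=q_s\one$ and provides a short pulse $f_*$. All that was needed afterwards is that the left hand side of (\ref{small}) be small. On a bounded interval, the solution of (\ref{inc}) depends continuously on its $C^1$ history on $[-D,0]$ and on $f\in L^1$. So a sufficiently long plateau with a sufficiently steep smooth trailing edge, followed by $f_*$, has the property (C).

\section{Concluding remarks}

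In the thin film model, an array of $N$ identical double well films is an $N$-bit memory that can be addressed completely from one side. No chirp of the structure or difference between the layers is needed. The films are told apart by their order along the beam, through (\ref{kal}). The results hold for all $N$, all positions, all $\gamma>0$ and all $\nu\ge0$, except that convergence in (A) and overwriting in (C) require $\nu>0$. Numerical simulation and envelope approximations play no role in the proofs.

There is no lower bound on the duration of a pulse that writes a pattern. There is a sharp one if the films must be left exactly at rest. In physical units it is
\[
T_{\min}=2L/c ,
\]
and it is not attained. Unlike the relaxation estimate for one film in \cite{CKM}, it does not depend on the material or on the temperature.

The pulses constructed here are strong and broadband, and they drive the polarization far beyond its saturation value. Our statements concern the model (\ref{model}), and we do not claim that these particular waveforms suit a real crystal. The bounds (\ref{B}) and (\ref{cost}), on the other hand, constrain every waveform within the model. The least energy or amplitude needed to write a given pattern remains to be determined.

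\end{document}
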